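\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\title{\bf AdS$_3$ to dS$_3$ transition in the near horizon\\ of general EVH solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The near horizon geometry of an extremal vanishing horizon (EVH) solution is a warped product of AdS$_3$, 3d flat space or dS$_3$ with an internal space. For a positive cosmological constant, the known general theorems do not decide between the three, and the Kerr-dS family realizes all of them on singular horizons. We give a necessary and sufficient criterion which holds in any dimension, with matter, and without internal symmetry. It compares the lowest Dirichlet eigenvalue of the horizon with the cosmological constant. In vacuum with a positive cosmological constant, we prove that AdS$_3$ and flat throats are always singular and obey a size bound which is sharp at large dimension. We then build $d$-dimensional throats from a Killing vector of a $(d-2)$-dimensional Einstein space. The 3d curvatures of the Kerr black hole and of the cosmological soliton turn out to be the same quantity, the quadratic Casimir of this vector. Finally, we show that charged Kerr-dS$_5$ black holes pass from AdS$_3\times S^2$ to dS$_3\times S^2$ with no curvature singularity in the throat, along a family which ends on the cosmological soliton.
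\end{abstract}

\tableofcontents

\section{Introduction}

Extremal black holes are most tractable close to their horizons, where the symmetry is enhanced and the field equations reduce to equations on a horizon section. When this section is smooth and has non-zero area, one finds a 2d maximally symmetric factor (see \cite{KL} for a review). A different structure appears when a one-cycle of the horizon shrinks as extremality is approached, so that the area $A$ and the surface gravity $\kappa$ vanish at fixed $A/\kappa$. The shrinking circle of such an extremal vanishing horizon (EVH) solution becomes part of a 3d throat \cite{BH,SY}.

The general theory is due to Sadeghian, Sheikh-Jabbari, Vahidinia and Yavartanoo \cite{SSVY}. For a class of theories which includes Einstein-Maxwell-dilaton gravity with a cosmological constant, they showed that the near horizon metric is
\begin{equation}\label{throat}
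ds^2=u^2\,ds_3^2+\gamma_{ab}\,dx^adx^b .
\end{equation}
Here $ds_3^2$ has constant curvature $\lambda_3$, and $u>0$ is a function on a $(d-3)$-dimensional Riemannian manifold $(\M,\gamma)$, the collapsed horizon. We normalize the cosmological constant so that $R_{MN}=(d-1)\lambda\, g_{MN}$ in vacuum. The same authors showed that the strong energy condition excludes dS$_3$ when $\lambda\le0$, and noted that their argument gives no restriction when $\lambda>0$.

Sadeghian and Vahidinia \cite{SV} studied two vacuum examples with $\lambda>0$ in $d=2n+1$ dimensions, and found
\begin{equation}\label{SVresult}
\lambda_3=\lambda-\sum_{i=2}^n\frac1{a_i^2}\quad\text{(Kerr-dS)},\qquad
\lambda_3=n\lambda\quad\text{(cosmological soliton)}.
\end{equation}
The Kerr throat passes from AdS$_3$ through flat space to dS$_3$ as the rotation parameters $a_i$ grow, but it has a curvature singularity at $u=0$. The soliton throat has no curvature singularity, but it is always dS$_3$. Related work covers 4d and 5d geometries with $SO(2,2)$ symmetry \cite{SSY}, and ultraspinning and NUT-charged versions of Kerr-AdS \cite{NV,Sad}. Guo, L\"u and Pang \cite{GLP} found AdS$_3\times S^2$ throats in charged rotating 5d solutions with $\lambda\le0$.

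These results leave three questions. What decides the sign of $\lambda_3$ in general? Do the two formulas in \eqref{SVresult} have a common origin? Does the transition need a singular horizon? We answer them with the theorems below. The first two assume a finiteness condition, \emph{admissibility}, defined in section \ref{sec:setup}. It holds for every smooth closed $\M$ and for the singular Kerr throats. The function $\varrho$, also defined there, is the matter source of the warp factor and vanishes in vacuum.

\begin{itemize}
\item \textbf{Theorem I.} \textit{For an admissible throat, let $\nu$ be the bottom of the Dirichlet spectrum of $-\Delta_\gamma+3\varrho$. The throat is AdS$_3$, flat or dS$_3$ if and only if $\nu$ is respectively greater than, equal to or less than $3(d-1)\lambda$.}

\item \textbf{Theorem II.} \textit{An admissible vacuum throat with $\lambda>0$ and $\lambda_3\le0$ has unbounded curvature, and every point of $\M$ lies within a distance $\pi/(2\sqrt\lambda)$ of the edge $u=0$. No smaller constant works in all dimensions.}

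\item \textbf{Theorem III.} \textit{Let $\N$ have dimension $d-2\ge3$, Ricci tensor $(d-3)\lambda\, g_{AB}$ and Weyl tensor $C_{ABCD}$. Let $\xi$ be a Killing vector with $\xi\cdot\xi=\eta u^2$, where $u>0$ and $\eta=\pm1$, and let $\gamma$ be the metric on its orbit space. Then \eqref{throat} solves the $d$-dimensional vacuum equations for some $\lambda_3$ if and only if $C_{ACBD}\,\xi^C\xi^D=0$. In that case}
\begin{equation}\label{casimir}
\lambda_3=\eta\Big(\lambda\,\xi\cdot\xi+\tfrac12\nabla_A\xi_B\nabla^A\xi^B\Big).
\end{equation}

\item \textbf{Theorem IV.} \textit{The charged Kerr-dS$_5$ black holes of \cite{CLP} contain an EVH family, labelled by $0<\lambda r_0^2<1$, whose throat is the direct product of a round $S^2$ and a 3d space with $\lambda_3=3\lambda-1/r_0^2$. As $\lambda r_0^2\to1$, the full solution tends to the EVH cosmological soliton.}
\end{itemize}

Several of our tools are borrowed. Theorem I uses Barta's ground state argument \cite{Barta}. Integrating the warp factor equation is the basis of the familiar no-go theorems \cite{MN}, and Douglas \cite{Douglas} analyzed a related warp factor constraint as a Schr\"odinger problem. For smooth closed $\M$, the fact that $\lambda>0$ forces $\lambda_3>0$ in vacuum belongs to the theory of Einstein warped products \cite{Besse,KK}. Theorem II is a quantitative extension to singular horizons, based on Myers' theorem \cite{Myers}. The family in Theorem IV is the $\lambda>0$ counterpart of the one in \cite{GLP}, where only AdS$_3$ appears.

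Section \ref{sec:general} proves Theorems I and II. Section \ref{sec:killing} proves Theorem III and places the Kerr black hole and the soliton in a single family. Section \ref{sec:charged} proves Theorem IV, and section \ref{sec:summary} discusses what remains open.

\section{General EVH horizons}\label{sec:general}

\subsection{Near horizon geometries}\label{sec:setup}

We write the field equations as $R_{MN}=(d-1)\lambda\,g_{MN}+\mathcal T_{MN}$, where $\mathcal T$ is the trace-reversed stress tensor. The non-zero Ricci components of \eqref{throat} are \cite{Besse}
\begin{equation}\label{ricci}
R_{ab}=R^{\gamma}_{ab}-\frac{3}{u}\nabla_a\nabla_bu,\qquad
R_{\mu\nu}=\frac{2\lambda_3-u\Delta u-2|\nabla u|^2}{u^2}\,g_{\mu\nu},
\end{equation}
where $\mu,\nu$ run along the 3d part and derivatives refer to $\gamma$. Hence $\mathcal T_{\mu\nu}=-\varrho\,g_{\mu\nu}$ for a function $\varrho$ on $\M$. The strong energy condition would give $\varrho\ge0$, but we do not assume it. The 3d components of the field equations are equivalent to
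\begin{equation}\label{schr}
(-\Delta+\cV)\,u^3=-6\lambda_3\,u,\qquad \cV\equiv3\varrho-3(d-1)\lambda .
\end{equation}

We take $\M$ to be the regular part of the horizon, a connected smooth manifold which may be incomplete. We call the throat \emph{admissible} if
\begin{enumerate}
\item[(a)] the set $\{u\ge\delta\}$ is compact for every $\delta>0$;
\item[(b)] $\int_\M u<\infty$ and $\int_\M|\varrho|\,u^6<\infty$.
\end{enumerate}
Condition (a) says that $\M$ is closed, or ends only where $u\to0$. We call this end the \emph{edge}, and assume nothing about the curvature there. It follows from (a) that $u$ has a maximum $u_{\max}$. The first integral in (b) is the ratio of Newton constants $G_d/G_3$, so it is finite whenever the reduction to 3d gravity makes sense.

\subsection{Sign of the 3d curvature}

Let $\cE(\phi)=\int_\M(|\nabla\phi|^2+\cV\phi^2)$. The number $\nu$ of Theorem I is defined by
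\begin{equation}\label{nu}
\nu-3(d-1)\lambda=\inf_{\phi\neq0}\ \frac{\cE(\phi)}{\int_\M\phi^2},
\end{equation}
where $\phi$ is smooth, or equivalently Lipschitz, with compact support. In vacuum, $\nu$ depends only on $\gamma$. We bound the infimum from both sides. Set $w=u^3$.

For the lower bound, we integrate the identity $|\nabla\phi|^2=w^2|\nabla(\phi/w)|^2+\nabla w\cdot\nabla(\phi^2/w)$ and use \eqref{schr}. This gives
\begin{equation}
\cE(\phi)=\int_\M w^2\,|\nabla(\phi/w)|^2-6\lambda_3\int_\M\frac{\phi^2}{u^2},
\end{equation}
and therefore
\begin{equation}\label{lower}
\nu-3(d-1)\lambda\ \ge\ -\frac{6\lambda_3}{u_{\max}^2}\qquad\text{if }\lambda_3\le0 .
\end{equation}

For the upper bound, we take $\phi_\delta=\max(w-\delta,0)$. By (a) it has compact support, so integration by parts produces no term at the edge:
\begin{equation}
\cE(\phi_\delta)=\int_\M\phi_\delta\,(-\Delta w+\cV\phi_\delta)
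=-6\lambda_3\int_\M u\,\phi_\delta-\delta\int_\M\cV\,\phi_\delta .
\end{equation}
We have $0\le\delta\,\phi_\delta\le w^2/4$, and $|\cV|w^2$ is integrable by (b). By dominated convergence, the last term vanishes as $\delta\to0$. Thus, for any $\lambda_3$,
\begin{equation}\label{upper}
\nu-3(d-1)\lambda\ \le\ -6\lambda_3\,\frac{\int_\M u^4}{\int_\M u^6}.
\end{equation}

If $\lambda_3<0$, then \eqref{lower} gives $\nu>3(d-1)\lambda$. If $\lambda_3>0$, then \eqref{upper} gives $\nu<3(d-1)\lambda$. If $\lambda_3=0$, the two together give equality. These cases are exhaustive, which proves Theorem I. \hfill$\square$

\medskip
When $\varrho\ge0$ we have $\nu\ge0$, and we recover the exclusion of dS$_3$ for $\lambda\le0$ \cite{SSVY}. For $\lambda>0$, the theorem shows what drives the transition. A closed vacuum horizon has $\nu=0$, so its throat is dS$_3$. Reaching AdS$_3$ requires raising $\nu$ above $3(d-1)\lambda$, which can be done by an edge or by matter. Kerr-dS uses the first mechanism, and the solutions of section \ref{sec:charged} use the second.

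\subsection{Size of vacuum horizons}

Now let $\mathcal T_{MN}=0$, $\lambda>0$ and $\lambda_3\le0$. By the distance from $p\in\M$ to the edge we mean the supremum of the radii $R$ for which the closed ball $B_R(p)$ is compact. Suppose that $B_R(p)$ is compact for some $R>\pi/(2\sqrt\lambda)$, and let $u_0>0$ be the minimum of $u$ on it.

We replace $ds_3^2$ in \eqref{throat} by the Euclidean or hyperbolic 3-space $\Sigma$ of curvature $\lambda_3$. By \eqref{ricci}, the result is a Riemannian metric on $\M\times\Sigma$ with Ricci curvature $(d-1)\lambda$. Fix $\sigma_0\in\Sigma$, and let $L(\sigma)$ be the distance between $(p,\sigma_0)$ and $(p,\sigma)$. A path of length less than $2R$ between these points projects to a loop inside $B_R(p)$. Its length is therefore at least $u_0\,{\rm dist}_\Sigma(\sigma_0,\sigma)$, and
\begin{equation}
L(\sigma)\ \ge\ \min\big\{2R,\ u_0\,{\rm dist}_\Sigma(\sigma_0,\sigma)\big\}.
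\end{equation}
Since $L$ is continuous, $L(\sigma_0)=0$ and $\Sigma$ is unbounded, there is a $\sigma$ with $\pi/\sqrt\lambda<L(\sigma)<2R$. All paths of length less than $2R$ between the two points stay in the compact set $B_R(p)\times B_{2R/u_0}(\sigma_0)$. Hence $L(\sigma)$ is attained by a geodesic. But Myers' second variation argument \cite{Myers} shows that, when the Ricci curvature is $(d-1)\lambda$, no geodesic longer than $\pi/\sqrt\lambda$ is minimizing. This contradiction proves the distance bound.

Next, the Kretschmann scalar of \eqref{throat} is a sum of squares,
\begin{equation}
R_{MNPQ}R^{MNPQ}=|{\rm Riem}_\gamma|^2+12\,\frac{|\nabla\nabla u|^2}{u^2}
+12\,\frac{(|\nabla u|^2-\lambda_3)^2}{u^4}.
\end{equation}
If it were bounded, $\lambda_3\le0$ would give $|\nabla\log u|\le c$ for a constant $c$. Then $u\ge u(p)e^{-cR}$ on $B_R(p)$, and by (a) every closed ball would be compact. We have just excluded this.

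Finally, consider the Kerr-dS throat of \cite{SV} with $a_2=\dots=a_n=a$ and $u=\cos\theta$. The metric $\gamma$ has no cross terms with $d\theta$, and $\gamma_{\theta\theta}=a^2\cos^2\theta/(1+\lambda a^2\cos^2\theta)$. The distance from the center $\theta=0$ to the edge is
\begin{equation}
\int_0^{\pi/2}\frac{a\cos\theta\,d\theta}{\sqrt{1+\lambda a^2\cos^2\theta}}
=\frac{\arctan(\sqrt\lambda\,a)}{\sqrt\lambda}.
\end{equation}
The flat throat has $\lambda a^2=n-1$, so this distance tends to $\pi/(2\sqrt\lambda)$ as $n\to\infty$. This completes the proof of Theorem II. \hfill$\square$

\section{Kerr black holes and solitons from a Killing vector}\label{sec:killing}

\subsection{Near horizon geometries}

To prove Theorem III, we write the metric of $\N$ locally as
\begin{equation}\label{KK}
ds_\N^2=\eta\,u^2(dz+\mathcal A)^2+\gamma_{ab}\,dx^adx^b,\qquad \xi=\partial_z,\qquad\cF=d\mathcal A .
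\end{equation}
The orbit metric $\gamma$ is Riemannian when $\N$ is Riemannian, or when $\N$ is Lorentzian and $\xi$ is timelike. The standard Kaluza-Klein formulas for the components orthogonal to $\xi$ are
\begin{align}
R^\N_{ab}&=R^\gamma_{ab}-\frac{\nabla_a\nabla_bu}{u}-\frac\eta2u^2\cF_{ac}\cF_b{}^c=(d-3)\lambda\,\gamma_{ab},\label{KK1}\\
\frac{\eta}{u^2}R^\N_{aCbD}\,\xi^C\xi^D&=-\frac{\nabla_a\nabla_bu}{u}+\frac\eta4u^2\cF_{ac}\cF_b{}^c=\lambda\,\gamma_{ab}+E_{ab}.\label{KK2}
\end{align}
The second equality in each line uses the Einstein condition on $\N$, and $E_{ab}=\eta u^{-2}C_{aCbD}\xi^C\xi^D$ is traceless. Adding twice \eqref{KK2} to \eqref{KK1} eliminates $\cF$:
\begin{equation}\label{key}
R^\gamma_{ab}-\frac3u\nabla_a\nabla_bu=(d-1)\lambda\,\gamma_{ab}+2E_{ab}.
\end{equation}
The coefficient of the Hessian is exactly the one which \eqref{ricci} requires for a 3d factor. So the internal components of the $d$-dimensional equations hold if and only if $E_{ab}=0$.

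The remaining components require $\lambda_3=K$, where
\begin{equation}
K\equiv\tfrac12u\Delta u+|\nabla u|^2+\tfrac12(d-1)\lambda u^2 .
\end{equation}
When $E_{ab}=0$, this function is constant, as in \cite{KK}. To see this, choose any value of $\lambda_3$. The tensor $R_{MN}-(d-1)\lambda g_{MN}$ then has only the components $Z g_{\mu\nu}$, with $Z=2(\lambda_3-K)/u^2$. The contracted Bianchi identity reads $-3Z\,\partial_au/u=\frac32\partial_aZ$. Hence $Zu^2$ is constant, and so is $K$.

It remains to evaluate $K$. The trace of \eqref{KK2} gives $u\Delta u=\frac\eta4u^4\cF_{ab}\cF^{ab}-(d-3)\lambda u^2$, so
\begin{equation}
K=\lambda u^2+|\nabla u|^2+\frac\eta8u^4\cF_{ab}\cF^{ab}.
\end{equation}
The exterior derivative of the one-form $\eta u^2(dz+\mathcal A)$ dual to $\xi$ gives
\begin{equation}
\nabla_A\xi_B\nabla^A\xi^B=2\eta|\nabla u|^2+\tfrac14u^4\cF_{ab}\cF^{ab}.
\end{equation}
Comparing the last two equations yields \eqref{casimir}, which proves Theorem III. \hfill$\square$

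\medskip
The condition on the Weyl tensor holds in two basic cases.

\textbf{Constant curvature.} Here every non-null Killing vector produces a solution. For $\lambda\ne0$, we realize $\N$ as the quadric $X\cdot X=1/\lambda$ in flat space, with $\xi=\mathsf AX$ and $\mathsf A_{IJ}$ antisymmetric. Splitting $\mathsf A$ into tangential and normal parts gives $\mathsf A_{IJ}\mathsf A^{IJ}=\nabla_A\xi_B\nabla^A\xi^B+2\lambda\,\xi\cdot\xi$, so
\begin{equation}\label{trace}
\lambda_3=-\frac\eta2\,{\rm tr}\,\mathsf A^2 .
\end{equation}
The transition occurs when $\xi$ crosses the null cone of the Killing form of the isometry algebra.

\textbf{Sasaki-Einstein spaces.} The unit Reeb vector obeys $R(Y,\xi)\xi=\lambda Y$ for $Y\perp\xi$, so $E_{ab}=0$. It also obeys $\nabla_A\xi_B\nabla^A\xi^B=(d-3)\lambda$. The throat is the product of dS$_3$ and a K\"ahler-Einstein space, with $\lambda_3=n\lambda$.

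\medskip
In $d=5$, the construction gives \emph{every} vacuum throat locally. Write the Gauss curvature of $\gamma$ as $\lambda+3\Phi$. Then \eqref{ricci} gives $\nabla_a\nabla_bu=(\Phi-\lambda)u\,\gamma_{ab}$. The Ricci identity $\nabla^b\nabla_a\nabla_bu-\nabla_a\Delta u=(\lambda+3\Phi)\nabla_au$ shows that $\Phi u^4$ is a constant, which we write as $\eta c^2$. Choose $\cF=2c\,u^{-3}\,{\rm vol}_\gamma$. Equations \eqref{KK1} and \eqref{KK2} then hold with $E_{ab}=0$. The mixed Ricci components of \eqref{KK} are proportional to $\nabla^b(u^3\cF_{ab})$ and vanish. Thus $\N$ is a 3d Einstein space, as required.

\subsection{The full solutions}

We now give spacetimes which have these throats as their EVH limit, for $\N$ of constant curvature $\lambda\ne0$ and $d=2n+1$. Take non-zero real parameters $\beta_1,\dots,\beta_n$, a mass parameter $\hat m$, and coordinates $r,\tau,z_i,y_i$ with $\sum_iy_i=1/\lambda$. Define
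\begin{equation}
U=\sum_i\beta_iy_i,\quad
\Pi=\prod_i(1-\beta_ir^2),\quad
F=\sum_i\frac{\beta_iy_i}{1-\beta_ir^2},\quad
\Theta=\sum_i\beta_iy_i\,dz_i .
\end{equation}
The metric
\begin{align}\label{parent}
ds^2={}&-\eta\,r^2U\,d\tau^2+\frac{\Pi F\,dr^2}{\Pi-\hat m}+\frac{r^2dU^2}{4U}+\sum_i(1-\beta_ir^2)\frac{dy_i^2}{4y_i}\nonumber\\
&+\eta\Big[\sum_i(1-\beta_ir^2)\beta_iy_i\,dz_i^2-\frac{\hat m}{\Pi F}\,\Theta^2\Big]
\end{align}
solves the vacuum equations. Locally it is an analytic continuation of Kerr-dS with one vanishing rotation parameter, as we verify in appendix \ref{app}. The associated quadric and Killing vector are
\begin{equation}\label{quadric}
ds_\N^2=\sum_i\Big(\frac{dy_i^2}{4y_i}+\eta\,\beta_iy_i\,dz_i^2\Big),\qquad
\xi=\sum_i\partial_{z_i},\qquad u^2=U .
\end{equation}
Each summand is a flat 2-plane, on which $\mathsf A^2=-\eta\beta_i$. Equation \eqref{trace} therefore gives
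\begin{equation}\label{sumbeta}
\lambda_3=\sum_{i=1}^n\beta_i .
\end{equation}

\subsection{(Near) EVH limit}

The EVH point is $\hat m=1$. We set
\begin{equation}
\hat m=1+\epsilon^2m_3,\qquad r=\epsilon\rho,\qquad\tau=\frac{\tilde\tau}{\epsilon},\qquad z_i=\frac z\epsilon+w_i,\qquad w_1=0 .
\end{equation}
Then $\Pi-\hat m=\epsilon^2f+O(\epsilon^4)$ with $f=-\lambda_3\rho^2-m_3$. When $\lambda_3=0$, we keep $m_3\neq0$ so that these coordinates remain valid. The square bracket in \eqref{parent} equals
\begin{equation}
\frac{\Pi-\hat m}{\Pi F}\,\Theta^2+\sum_i(1-\beta_ir^2)\beta_iy_i\Big(dz_i-\frac{\Theta}{(1-\beta_ir^2)F}\Big)^2 .
\end{equation}
Since $F=U+O(\epsilon^2)$, the first term tends to $Uf\,dz^2$, and $dz$ drops out of the second. As $\epsilon\to0$ we obtain
\begin{gather}
ds^2=U\Big(\eta f\,dz^2+\frac{d\rho^2}{f}-\eta\,\rho^2d\tilde\tau^2\Big)+\gamma_{ab}\,dx^adx^b,\\
\gamma_{ab}\,dx^adx^b=\sum_i\frac{dy_i^2}{4y_i}+\eta\sum_i\beta_iy_i\Big(dw_i-\frac1U\sum_j\beta_jy_j\,dw_j\Big)^2 .
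\end{gather}
The 3d part has constant curvature \eqref{sumbeta}, and $\gamma$ is the orbit metric of \eqref{quadric}. Three real sections are of interest.

\textbf{Kerr black holes.} Take $\eta=-1$, $\beta_1=\lambda$ and $\beta_i=-1/a_i^2$ for $i\ge2$. Then $\N$ is (A)dS$_{d-2}$, and $\xi=\partial_t+\sum_{i\ge2}a_i^{-1}\partial_{\varphi_i}$ is a rigid rotation with the angular velocities of the horizon. Equation \eqref{sumbeta} becomes the first formula in \eqref{SVresult}. With $\Xi_i=1+\lambda a_i^2>0$, we have $U=1-\sum_{i\ge2}\Xi_iy_i/a_i^2$, where $y_i$ is the squared radius in the $i$-th plane. Thus $\M$ is a solid ellipsoid, and its singular edge is the surface on which the rotation reaches the speed of light. The volume element of $\N$ is $u\,{\rm vol}_\gamma\,dt$, and in static coordinates it is the Euclidean one. Hence
\begin{equation}
\frac{G_d}{G_3}=\int_\M u=\frac{\pi^{n-1}}{(n-1)!}\prod_{i=2}^n\frac{a_i^2}{\Xi_i}
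\end{equation}
is the Euclidean volume of the ellipsoid. This agrees with \cite{SV} and shows that the Kerr throats are admissible.

\textbf{Cosmological solitons.} Take $\eta=1$, $\lambda>0$, $\beta_i>0$ and $y_i\ge0$, so that $\N$ is a round sphere. For $\hat m<1$, the solution has a static horizon at $r=0$, whose area and surface gravity are both proportional to $\sqrt{1-\hat m}$. The throat is always dS$_3$. When the $\sqrt{\beta_i}$ are commensurate, $\M$ is a weighted projective space, with at most orbifold singularities. The warp factor is bounded away from zero, and is non-constant unless all $\beta_i$ agree. For $\beta_i=\lambda$, the radial variable $R^2=(1-\lambda r^2)/\lambda$ turns \eqref{parent} into the soliton of \cite{CM,MS} with base $\mathbb{CP}^{n-1}$. Equation \eqref{sumbeta} then becomes the second formula in \eqref{SVresult}. The base $(S^2)^{n-1}$ used in \cite{SV} is covered by the Sasaki-Einstein case above.

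\textbf{Non-compact horizons.} Take $\eta=1$, with $\lambda,\beta_1,y_1<0$, and $\beta_i>0$, $y_i\ge0$ for $i\ge2$. Now $\N$ is hyperbolic space and $\xi$ generates a screw motion along a geodesic. This action is free and proper, so $\M$ is smooth and complete. The sum \eqref{sumbeta} takes all three signs, although $\lambda<0$. Admissibility therefore cannot be dropped from Theorem I.

\subsection{Horizon structure in the EVH limit}

The form \eqref{parent} also completes the analysis of the Kerr-dS horizons in \cite{SV}, which imposed sign conditions on the coefficients of a polynomial. With $x=r^2$, the horizons at the EVH point are the roots of $\log\Pi$ in $0\le x<1/\lambda$. On this interval,
\begin{equation}
\log\Pi\big|_{x=0}=0,\qquad
\frac{d\log\Pi}{dx}\Big|_{x=0}=-\lambda_3,\qquad
\frac{d^2\log\Pi}{dx^2}=-\sum_i\frac{\beta_i^2}{(1-\beta_ix)^2}<0,
\end{equation}
and $\log\Pi\to-\infty$ as $x\to1/\lambda$. By strict concavity, there is exactly one positive root if $\lambda_3<0$, and none otherwise. The root $x=0$ is double if $\lambda_3=0$, and is never of higher order. So AdS$_3$, flat and dS$_3$ throats are \emph{equivalent} to the cold, ultra-cold and Nariai limits respectively, with no further conditions on the $a_i$.

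\section{Charged Kerr-dS black holes in five dimensions}\label{sec:charged}

By Theorem II, a transition through smooth closed horizons with $\lambda>0$ needs matter. We consider Einstein-Maxwell theory, with Lagrangian $R-12\lambda-\frac14F_{MN}F^{MN}$ plus the Chern-Simons term of minimal supergravity. Cveti\v c, L\"u and Pope \cite{CLP} found the solution
\begin{gather}\label{CLPmetric}
ds^2=-h\,dt^2-2JP\,dt\,\omega+B\,\omega^2+\frac{r^2dr^2}{D}+\frac{r^2}{4}\,(d\theta^2+\sin^2\theta\,d\phi^2),\\
A=\frac{\sqrt3\,q}{r^2}\,(dt-J\omega),\qquad \omega=d\chi+\tfrac12\cos\theta\,d\phi,\qquad\chi\sim\chi+2\pi .\nonumber
\end{gather}
We have set their redundant parameter to zero. In terms of $x=r^2$,
\begin{gather}
h=1-\lambda x-\frac{2m}{x}+\frac{q^2}{x^2},\qquad P=\frac{2m+q}{x}-\frac{q^2}{x^2},\nonumber\\
B=x+J^2\Big(P+\frac qx\Big),\qquad D=J^2P^2+Bh .
\end{gather}
Horizons lie at the roots of $D$. Their area is $2\pi^2x\sqrt B$ and their surface gravity is $D'/\sqrt B$, where a prime denotes $d/dx$.

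\subsection{(Near) EVH limit}

We require $h$, $P$ and $B$ to vanish at the same point $x_0=r_0^2>0$. Since $h+P=1-\lambda x+q/x$, these conditions can be solved for $q$, $m$ and $J$ in turn:
\begin{equation}\label{EVHcharged}
q=-s\,x_0,\qquad 2m=s(1+s)\,x_0,\qquad J^2=\frac{x_0}{s},\qquad s\equiv1-\lambda x_0>0 .
\end{equation}
At $x_0$ we then have
\begin{equation}\label{derivs}
B'=2+s,\qquad P'=\frac{s^2}{x_0},\qquad h'=-\frac{(1-s)^2}{x_0},\qquad J^2P'^2+B'h'=\frac1{x_0}-3\lambda,
\end{equation}
and the horizon function factorizes as
\begin{equation}\label{Dfact}
D=\frac{(x-x_0)^2}{x}\,\big(1-\lambda x-2\lambda x_0\big).
\end{equation}
The horizon at $x_0$ is degenerate, and its Hopf circle has zero length. Unlike the shrinking circle of Kerr, the Hopf circle has no fixed points on $S^3$. The horizon also stays away from the curvature singularity at $r=0$.

To move away from the EVH point, we keep $B(x_0)=0$ and set $P(x_0)=\epsilon^2P_0$ and $h(x_0)=\epsilon^2h_0$. The same elimination solves these conditions for arbitrary $P_0$ and $h_0$ at small $\epsilon$. It changes \eqref{EVHcharged} and \eqref{derivs} by $O(\epsilon^2)$.

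\subsection{Near horizon geometries}

Ingoing coordinates allow us to treat all signs of $\lambda_3$ together. For $x>x_0$, we define
\begin{equation}
dv=dt+\frac{r\sqrt B}{D}\,dr,\qquad
d\tilde\chi=d\chi+\frac{JP\,r}{\sqrt B\,D}\,dr-\Omega\,dv,
\end{equation}
where $\Omega$ is the value of $JP'/B'$ at the EVH horizon. With $\tilde\omega=d\tilde\chi+\frac12\cos\theta\,d\phi$, the metric becomes
\begin{align}
ds^2={}&(\Omega^2B-2J\Omega P-h)\,dv^2+2(\Omega B-JP)\,dv\,\tilde\omega+B\,\tilde\omega^2\nonumber\\
&+\frac{dv\,dx}{\sqrt B}+\frac x4\,(d\theta^2+\sin^2\theta\,d\phi^2).
\end{align}
We now scale
\begin{equation}
x=x_0+\frac{\epsilon^2\rho^2}{2+s},\qquad v=\frac{2+s}{\epsilon}\,\tilde v,\qquad\tilde\chi=\frac\psi\epsilon .
\end{equation}
Up to $O(\epsilon^4)$, equation \eqref{derivs} gives
\begin{equation}
B=\epsilon^2\rho^2,\qquad
\Omega B-JP=-\frac{\epsilon^2a_0}{2+s},\qquad
\Omega^2B-2J\Omega P-h=\epsilon^2\,\frac{\lambda_3\rho^2+m_3}{(2+s)^2},
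\end{equation}
where $a_0=(2+s)JP_0$, $m_3=-(2+s)^2(2J\Omega P_0+h_0)$ and
\begin{equation}\label{l3charged}
\lambda_3=3\lambda-\frac1{r_0^2}.
\end{equation}
The terms containing $\cos\theta\,d\phi$ are $O(\epsilon)$, so the Hopf fibration untwists. For $J>0$, the limit is
\begin{gather}
ds^2=-f\,d\tilde v^2+2\,d\tilde v\,d\rho+\rho^2\Big(d\psi-\frac{a_0}{\rho^2}\,d\tilde v\Big)^2+\frac{r_0^2}{4}\,(d\theta^2+\sin^2\theta\,d\phi^2),\label{NHcharged}\\
f=-\lambda_3\rho^2-m_3+\frac{a_0^2}{\rho^2},\qquad
dA=-\frac{\sqrt{3s}}{2}\,r_0\sin\theta\,d\theta\wedge d\phi .
\end{gather}
This is the direct product of a round sphere and a 3d space of constant curvature \eqref{l3charged}. The EVH solution itself has $m_3=a_0=0$. Together with \eqref{Dfact}, this gives three cases:
\begin{center}
\begin{tabular}{ccl}
\hline\hline
$\lambda r_0^2$ & throat & horizons at $x\ge x_0$\\
\hline
$(0,1/3)$ & AdS$_3\times S^2$ & double root, and a cosmological horizon at $1/\lambda-2x_0$\\
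$1/3$ & $\mathbb R^{1,2}\times S^2$ & triple root\\
$(1/3,1)$ & dS$_3\times S^2$ & double root only\\
\hline\hline
\end{tabular}
\end{center}

Finally, let $s\to0$ at fixed $\lambda$. Then $m$, $q$, $Jq$, $JP$ and $J^2P$ tend to zero, while $J^2q=-x_0^2\to-1/\lambda^2$. The gauge field disappears, and
\begin{equation}
h\to1-\lambda r^2,\qquad B\to r^2\Big(1-\frac{1}{\lambda^2r^4}\Big),\qquad D\to Bh .
\end{equation}
The metric \eqref{CLPmetric} becomes the 5d cosmological soliton \cite{CM} at its EVH point, and \eqref{l3charged} tends to $2\lambda$, in agreement with \eqref{SVresult}. This proves Theorem IV. \hfill$\square$

\medskip
Theorem I provides an independent check. The magnetic field on the sphere gives $\varrho=\frac1{12}F_{MN}F^{MN}=2s/r_0^2$, so $\nu=6s/r_0^2$. This crosses $12\lambda$ exactly at $\lambda r_0^2=1/3$.

\subsection{Thermodynamics of the EVH near horizon}

Suppose that $f$ has a root $\rho_h>0$. The 3d part of \eqref{NHcharged} is then a BTZ black hole, a flat space cosmology or Kerr-dS$_3$, with $\psi\sim\psi+2\pi\epsilon$. Reduction on the sphere gives $G_3=G_5/(\pi r_0^2)$. To leading order, $D=\epsilon^4\rho^2f/(2+s)^2$, and the 5d entropy and temperature are
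\begin{equation}
S=\frac{2\pi^2r_0^2\,\epsilon\rho_h}{4G_5}=\frac{2\pi\epsilon\rho_h}{4G_3}=S_3,\qquad
T=\frac{\epsilon}{2+s}\,\frac{\partial_\rho f(\rho_h)}{4\pi}=\frac{\epsilon}{2+s}\,T_3 .
\end{equation}
The factor in $T$ is the rescaling of time between $v$ and $\tilde v$. The matching of entropy and temperature found in \cite{SV} therefore holds across the regular transition too.

\section{Summary and discussion}\label{sec:summary}

The AdS$_3$ to dS$_3$ transition found in \cite{SV} for Kerr-dS is an instance of a general rule. In any family of admissible throats, it occurs exactly where the lowest Dirichlet eigenvalue of the horizon crosses $3(d-1)\lambda$. In vacuum with $\lambda>0$, the AdS$_3$ side must be singular, so no other choice of admissible vacuum solution can remove the singularity seen in Kerr-dS. A Maxwell field does remove it, and connects the cosmological soliton to AdS$_3$ through direct products with a round sphere. We also found that the two vacuum throats of \cite{SV} are orbit spaces of Killing vectors in two fewer dimensions, with the common curvature formula \eqref{casimir}.

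These results have some limits. Theorems I and II start from the warped form \eqref{throat}, which we take from \cite{SSVY}. Our regular throats retain the pinching identification $\psi\sim\psi+2\pi\epsilon$ common to EVH limits. Theorem III gives all vacuum throats in $d=5$, but not in general. For example, it misses dS$_3\times S^3$, because \eqref{KK2} would require a non-degenerate two-form on a 3d space. It would be interesting to know which throats outside this construction arise from asymptotically dS black holes.

We have exhibited a transition through smooth closed horizons only in five dimensions. Theorem I permits one in higher dimensions, but the corresponding black holes remain to be constructed. The family of section \ref{sec:charged} may also be useful for comparing AdS$_3$, flat and dS$_3$ holography, since its internal space is a round sphere throughout.

\appendix
\section{Relation to the Kerr-dS metric}\label{app}

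The Kerr-dS metric of \cite{GLPP} solves $R_{MN}=(d-1)\lambda g_{MN}$; a proof for all $d$ is given in \cite{HHOY}. For $d=2n+1$ and $a_1=0$, it reads
\begin{align}\label{kerr}
ds^2={}&-W(1-\lambda r^2)\,dt^2+\frac{2m}{VF}\Big(W\,dt-\sum_i\frac{a_i\mu_i^2}{\Xi_i}\,d\varphi_i\Big)^2+\frac{VF\,dr^2}{V-2m}\nonumber\\
&+\sum_i\frac{r^2+a_i^2}{\Xi_i}\,(d\mu_i^2+\mu_i^2d\varphi_i^2)
+\frac{\lambda}{W(1-\lambda r^2)}\Big(\sum_i\frac{r^2+a_i^2}{\Xi_i}\,\mu_i\,d\mu_i\Big)^2,
\end{align}
where $\sum_i\mu_i^2=1$ and
\begin{equation}
W=\sum_i\frac{\mu_i^2}{\Xi_i},\qquad V=(1-\lambda r^2)\prod_{i\ge2}(r^2+a_i^2),\qquad
F=\frac{1}{1-\lambda r^2}\sum_i\frac{r^2\mu_i^2}{r^2+a_i^2}.
\end{equation}
We set $\eta=-1$, $\tau=\varphi_1$, $\hat m=2m/\prod_{i\ge2}a_i^2$ and
\begin{equation}
(\beta_1,y_1,z_1)=\Big(\lambda,\frac W\lambda,t\Big),\qquad
(\beta_i,y_i,z_i)=\Big(-\frac1{a_i^2},\frac{a_i^2\mu_i^2}{\Xi_i},a_i\varphi_i\Big),\quad i\ge2 .
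\end{equation}
Then $\sum_iy_i=1/\lambda$, $U=\mu_1^2$ and $\Pi=V/\prod_{i\ge2}a_i^2$. The two definitions of $F$ agree because
\begin{equation}
\frac1{\Xi_i}\Big(\frac1{1-\lambda r^2}-\frac{a_i^2}{r^2+a_i^2}\Big)=\frac{r^2}{(1-\lambda r^2)(r^2+a_i^2)} .
\end{equation}
Moreover, $\sum_i(r^2+a_i^2)\mu_id\mu_i/\Xi_i=-\frac12(1-\lambda r^2)\,dy_1$. The last term of \eqref{kerr} is therefore $(1-\lambda r^2)\,dy_1^2/(4y_1)$, and \eqref{kerr} becomes \eqref{parent} term by term.

The metric \eqref{parent} is invariant under $(r,z_i,\beta_i)\to(c\,r,c\,z_i,\beta_i/c^2)$, which removes the restriction $\beta_1=\lambda$. It thus solves the vacuum equations on an open set of values of the parameters and coordinates. After $y_1$ is eliminated, the components of $R_{MN}-(d-1)\lambda g_{MN}$ are rational functions of these variables, so they vanish identically. The substitution $\tau\to i\tau$, $z_i\to iz_i$ of Killing coordinates reverses $\eta$ and preserves the equations. Continuations of this kind have been used before to obtain rotating black holes with non-spherical horizons \cite{KMV,CCG}.

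\begin{thebibliography}{99}

\bibitem{KL} H.~K.~Kunduri and J.~Lucietti, ``Classification of near-horizon geometries of extremal black holes,'' arXiv:1306.2517.

\bibitem{BH} J.~M.~Bardeen and G.~T.~Horowitz, ``The extreme Kerr throat geometry: a vacuum analog of AdS$_2\times S^2$,'' hep-th/9905099.

\bibitem{SY} M.~M.~Sheikh-Jabbari and H.~Yavartanoo, ``EVH black holes, AdS$_3$ throats and EVH/CFT proposal,'' arXiv:1107.5705.

\bibitem{SSVY} S.~Sadeghian, M.~M.~Sheikh-Jabbari, M.~H.~Vahidinia and H.~Yavartanoo, ``Near horizon structure of extremal vanishing horizon black holes,'' arXiv:1504.03607; ``Three theorems on near horizon extremal vanishing horizon geometries,'' arXiv:1512.06186.

\bibitem{SV} S.~Sadeghian and M.~H.~Vahidinia, ``AdS$_3$ to dS$_3$ transition in the near horizon of asymptotically de Sitter solutions,'' arXiv:1703.01771.

\bibitem{SSY} S.~Sadeghian, M.~M.~Sheikh-Jabbari and H.~Yavartanoo, ``On classification of geometries with $SO(2,2)$ symmetry,'' arXiv:1409.1635.

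\bibitem{NV} S.~M.~Noorbakhsh and M.~H.~Vahidinia, ``Extremal vanishing horizon Kerr-AdS black holes at ultraspinning limit,'' arXiv:1708.08654.

\bibitem{Sad} S.~Sadeghian, ``Hidden symmetries of near-horizon extremal Kerr-AdS-NUT geometries,'' arXiv:1807.08985.

\bibitem{GLP} S.-F.~Guo, H.~L\"u and Y.~Pang, ``Degenerate black rings in $D=5$ minimal supergravity,'' arXiv:2106.12632.

\bibitem{CLP} M.~Cveti\v c, H.~L\"u and C.~N.~Pope, ``Charged Kerr-de Sitter black holes in five dimensions,'' hep-th/0406196.

\bibitem{Barta} J.~Barta, ``Sur la vibration fondamentale d'une membrane,'' C.~R.~Acad.~Sci.~Paris \textbf{204} (1937) 472.

\bibitem{MN} J.~Maldacena and C.~N\'u\~nez, ``Supergravity description of field theories on curved manifolds and a no go theorem,'' hep-th/0007018.

\bibitem{Douglas} M.~R.~Douglas, ``Effective potential and warp factor dynamics,'' arXiv:0911.3378.

\bibitem{Besse} A.~L.~Besse, \textit{Einstein Manifolds}, Springer (1987), chapter 9.

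\bibitem{KK} D.-S.~Kim and Y.~H.~Kim, ``Compact Einstein warped product spaces with nonpositive scalar curvature,'' Proc.~Amer.~Math.~Soc.~\textbf{131} (2003) 2573.

\bibitem{Myers} S.~B.~Myers, ``Riemannian manifolds with positive mean curvature,'' Duke Math.~J.~\textbf{8} (1941) 401.

\bibitem{CM} R.~Clarkson and R.~B.~Mann, ``Eguchi-Hanson solitons in odd dimensions,'' hep-th/0508200.

\bibitem{MS} R.~B.~Mann and C.~Stelea, ``New multiply nutty spacetimes,'' hep-th/0508203.

\bibitem{GLPP} G.~W.~Gibbons, H.~L\"u, D.~N.~Page and C.~N.~Pope, ``The general Kerr-de Sitter metrics in all dimensions,'' hep-th/0404008; ``Rotating black holes in higher dimensions with a cosmological constant,'' hep-th/0409155.

\bibitem{HHOY} N.~Hamamoto, T.~Houri, T.~Oota and Y.~Yasui, ``Kerr-NUT-de Sitter curvature in all dimensions,'' hep-th/0611285.

\bibitem{KMV} D.~Klemm, V.~Moretti and L.~Vanzo, ``Rotating topological black holes,'' gr-qc/9710123.

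\bibitem{CCG} P.~T.~Chru\'sciel, W.~Cong and F.~Gray, ``Kerr-AdS type higher dimensional black holes with non-spherical cross-sections of horizons,'' arXiv:2501.05543.

\end{thebibliography}

\end{document}
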